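\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,theorem}
\usepackage[includeheadfoot,margin=1in]{geometry}

\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\wabs[1]{\lvert#1\rvert_w}
\newcommand\nm[1]{\lVert#1\rVert}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\ob[1]{\overline{#1}}
\newcommand\ep{\varepsilon}
\newcommand\fii{\varphi}
\newcommand\sset{\subseteq}
\newcommand\model{\vDash}
\newcommand\tc{\mathrm{TC}^0}
\newcommand\vtc{\mathsf{VTC^0}}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ML{\mathbf L}
\newcommand\MZ{\mathbf Z}
\newcommand\MQ{\mathbf Q}
\newcommand\MR{\mathbf R}
\newcommand\MC{\mathbf C}
\newcommand\sM{\mathfrak M}
\newcommand\mm{\mathfrak m}
\DeclareMathOperator\Exp{Exp}
\DeclareMathOperator\Log{Log}
\DeclareMathOperator\td{td}
\DeclareMathOperator\Th{Th}
\renewcommand\theenumi{(\roman{enumi})}
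\renewcommand\labelenumi{\theenumi}

\newenvironment{Pf}[1][]
  {\par\noindent\textit{Proof#1:}\hskip.75em\ignorespaces}
  {\unskip\nobreak\hfill$\Box$\par\medskip}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Que}[Thm]{Question}
\theorembodyfont\upshape
\newtheorem{Def}[Thm]{Definition}

\title{Tameness and transcendence of the exponential in $\vtc$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every model of the bounded arithmetic $\vtc$ has a field of reals that carries $\exp$, $\sin$, and $\cos$. We show that this field is o-minimal and model complete when $\exp$ is restricted to any logarithmically bounded interval and $\sin,\cos$ to $[-1,1]$. Hence $\vtc$ proves induction for all first-order formulas of these structures. Under Schanuel's conjecture, they inherit all first-order properties of their standard counterparts; an unconditional proof of this would show that the real exponential field is decidable. We also prove the Hermite--Lindemann theorem in $\vtc$. In particular, $\vtc$ proves that $\pi$ is irrational with a finite irrationality measure, which answers a question of Je\v r\'abek.
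\end{abstract}

\section{Introduction}

The theory $\vtc$ (see \cite{cn}) captures reasoning with concepts from uniform $\tc$, the complexity class of integer multiplication and division. Weak as it is, it has a good grasp of real algebra. If $\sM\model\vtc$, the completion $\MR^\sM$ of the field of rationals of~$\sM$ is real closed by results of Je\v r\'abek~\cite{iopen,imul}. Thus $\vtc$ proves open induction, and by Tarski's theorem, all first-order properties of the real field hold in~$\MR^\sM$.

In~\cite{anal}, Je\v r\'abek constructed $\exp$, $\log$, and the other elementary functions on $\MR^\sM$ and $\MC^\sM=\MR^\sM(i)$. His main theorem \cite[Thm.~3.1]{anal} is a list of their properties, established one by one: the functional equation, images and kernel, continuity, convexity, several estimates, and $\tc$ approximability. It gives no general method for other properties, and it says nothing about the arithmetic nature of the values. Whether $\vtc$ proves the irrationality of~$\pi$ was left open \cite[Question~5.13]{anal}. We address both issues.

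Let $\MR^\sM_r$ denote the ordered field $\MR^\sM$ with $\exp$ on $[-r,r]$ and $\cos,\sin$ on $[-1,1]$, where $r$ is any logarithmic number of~$\sM$. Our first result (Theorem~\ref{thm:main}) is that $\MR^\sM_r$ is \emph{o-minimal and model complete}. Consequently, $\vtc$ proves induction over binary numbers for arbitrary first-order formulas of~$\MR^\sM_r$. The restrictions on the domains are needed: $\sin$ has infinitely many zeros on an interval of nonstandard length, and the image of the unrestricted $\log$ is a proper convex subgroup unless integer exponentiation is total.

Ideally, every first-order property of the standard functions should transfer to~$\MR^\sM_r$. We prove this unconditionally for properties of the functions near~$0$. We prove it in full if Schanuel's conjecture holds in the standard complex numbers, or if $\sM$ satisfies the true $\Pi_1$ sentences. We do not prove full transfer without a hypothesis, but we show that doing so would solve Tarski's problem on the decidability of $\Th(\RR,\exp)$.

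Our second result (Theorem~\ref{thm:hl}) is an unconditional, quantitative \emph{Hermite--Lindemann theorem}: if $z\in\MC^\sM$ is nonzero and logarithmically bounded, then $z$ and $\exp z$ are not both algebraic over the rationals of~$\sM$. It follows that $\pi$ is transcendental, and that $\vtc$ proves $\abs{\pi-p/q}\ge q^{-\mu}$ for all $q\ge2$, with a standard constant~$\mu$.

Let us mention the closest earlier work. Carl and Krapp~\cite{ck} showed that models of true arithmetic are integer parts of models of $\Th(\RR,\exp)$, and Je\v r\'abek~\cite{eip} that countable models of~$\vtc$ are exponential integer parts of real closed exponential fields. Kovalyov~\cite{kov} derives true universal sentences with a single exponentiated variable from Taylor inequalities. Berarducci and Gallinaro~\cite{bg} prove that the theory of \emph{definably complete} restricted exponential fields is model complete, and complete under Schanuel's conjecture. Definable completeness of $\MR^\sM_r$ is just what we lack at the outset, so we derive it from a form of Hensel's lemma that $\vtc$ can prove. Lifting residue fields and applying Ax's theorem to them are ideas found in~\cite{bg}. Our back-and-forth argument adapts that of van den Dries, Macintyre, and Marker~\cite{dmm}, which builds on Ressayre~\cite{ress}, and our use of Schanuel's conjecture follows Macintyre and Wilkie~\cite{mw}.

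The transcendence proof uses Hermite's approximants in the manner of Mahler~\cite{mahler32,mahler53}. In the standard model, a bound of the same shape with explicit constants is due to Nesterenko and Waldschmidt~\cite{nw}. What is new is provability in~$\vtc$, where neither Siegel's lemma nor determinants of nonstandard size are known to be available.

Section~\ref{sec:prelim} fixes notation and quotes the results we need. Section~\ref{sec:fo} treats first-order properties, and Section~\ref{sec:trans}, which is independent of it, treats transcendence. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We use the notation of~\cite{anal}. Fix $\sM\model\vtc$. We write $\MZ$, $\MQ$, $\MR$, $\MC$ for its binary integers, rationals, reals, and complex numbers, and $\ML$ for its logarithmic (unary) numbers. The sets $\MR_\ML$ and $\MC_\ML$ consist of the elements bounded in absolute value by a member of~$\ML$. Blackboard letters denote standard objects. Inside~$\sM$, we have induction over~$\ML$ for $\tc$ formulas, and sums and products of coded sequences of rationals~\cite{imul}. The field $\MR$ is real closed with integer part~$\MZ$.

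By \cite[Thm.~3.1]{anal}, $\exp\colon\MC_\ML\to\MC_{\ne0}$ is a continuous homomorphism that commutes with conjugation and has $\tc$ approximations. It restricts to an increasing bijection $\MR_\ML\to\MR_{>0}$ with $\exp x\ge1+x$. Moreover, $\exp\pi i=-1$, and $\exp jz=(\exp z)^j$ for $j\in\ML$. Put $e(z,n)=\sum_{j<n}z^j/j!$. Lemmas 3.4 and~3.5 of~\cite{anal} and their proofs give, by continuity,
\begin{equation}\label{eq:taylor}
\abs{\exp z-e(z,n)}\le\frac{2\abs z^n}{n!}\le\Bigl(\frac{4\abs z}n\Bigr)^n\qquad(n\in\ML_{>0},\ n\ge2\abs z).
\end{equation}

A \emph{coded polynomial} is a polynomial over $\MQ(i)$ in a standard number of variables whose array of coefficients is coded in~$\sM$; its degree is in~$\ML$. Put $\nm{x+iy}=\abs x+\abs y$, and let $\nm f$ be the sum of the norms of the coefficients of~$f$. This norm is submultiplicative.

Products of coded sequences $f_0,\dots,f_{n-1}$ are $\tc$-computable by Kronecker substitution. Namely, clear denominators, regard $i$ as another variable, and substitute $B^{E^l}$ for the $l$th variable, where $E>\sum_j\deg f_j$ and $B>2\prod_j(1+\nm{f_j})$ is a power of~$2$. On integer polynomials of degree below~$E$ and norm below~$B/2$, this substitution has a $\tc$ inverse. Hence we can read off $\prod_jf_j$ from a product of integers, and its recurrence follows by induction. Using geometric series, we can then invert power series modulo~$u^n$, and divide with remainder by monic polynomials.

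Coded polynomials are Lipschitz on bounded sets, so they can be evaluated at points over~$\MC$, and evaluation is a ring homomorphism. If $\abs{f_j(z)}\le b_j$ for coded sequences of polynomials $f_j$ and rationals~$b_j$, then $\abs{(\sum_jf_j)(z)}\le\sum_jb_j$, as one sees by approximating $z$ with Gaussian rationals.

We turn to model theory. Let $T$ be the theory of the ordered field~$\RR$ with $\exp,\cos,\sin$ restricted to $[-1,1]$ (and $0$ elsewhere). If $H\model T$, the functional equation extends $\exp$ to all finite elements of~$H[i]$. We write $v$ for the valuation whose ring consists of the finite elements, and $E\p x$ for the definable closure of $E\cup\{x\}$. A \emph{unit} is a positive $u$ with $v(u)=0$.

\begin{Fact}\label{fact}\
\begin{enumerate}
\item\label{f:mc} $T$ is model complete and o-minimal \cite{vdd88,gab}.
\item\label{f:hahn} For divisible $\Gamma$, the Hahn field $\RR((t^\Gamma))$ is a model of~$T$, the functions being defined by Taylor expansion~\cite{dmm}.
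\item\label{f:res} The residue field of any convex subring of a model of~$T$ is a model of~$T$ under the induced functions~\cite{dl}.
\item\label{f:val} Let $\RR\sset E\preceq H\model T$ and $x\in H$. If $v(x-a)\notin v(E)$ for some $a\in E$ (with $a\ne x$), then $v(E\p x)=v(E)\oplus\Q\,v(x-a)$. Otherwise $v(E\p x)=v(E)$ \cite{vdd97,ds}.
\item\label{f:des} Let $K$ be a subfield of $H\model T$, and $f$ a polynomial over~$K$ in $x_1,\dots,x_n$ and $\exp x_j$, $\cos x_j$, $\sin x_j$ for $j\le k$. Assume that its zeros in $(-2,2)^k\times H^{n-k}$ form a nonempty subset of $[-1,1]^k\times H^{n-k}$. Then one of them is a nonsingular zero of a system of $n$ functions of the same form \cite[Thm.~5.1]{wilkie}.
\item\label{f:ax} Let $\Delta$ be a set of derivations of a field $E$ of characteristic~$0$, with common kernel~$C$. If $\xi_1,\dots,\xi_s\in E$ are $\Q$-linearly independent modulo~$C$, and $z_j\in E^\times$ satisfy $\delta z_j=z_j\delta\xi_j$ for all $\delta\in\Delta$, then $\td_CC(\vec\xi,\vec z)\ge s+\operatorname{rank}(\delta\xi_j)_{\delta,j}$ \cite[Thm.~3]{ax}.
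\end{enumerate}
\end{Fact}
By adding variables and summing squares, any existential formula can be written as $\exists\vec x\,f(\vec x)=0$, where the equation itself confines the arguments of $\exp,\cos,\sin$ to their intervals as in~\ref{f:des}.

\section{First-order properties of the exponential}\label{sec:fo}

For $r\in\ML_{>0}$, let $\MR^\sM_r$ be the ordered field $\MR$ with the constant~$r$, $\exp$ restricted to $[-r,r]$, and $\cos,\sin$ restricted to $[-1,1]$. It defines complex $\exp$ on $[-r,r]+i[-k,k]$ for $k\in\N$, and complex $\log$ on $e^{-r}\le\abs z\le e^r$. For the standard model, we write $\RR_r$. We state the results of this section now, and assemble the proof at its end.

\begin{Thm}\label{thm:main}\
\begin{enumerate}
\item\label{m:omin} There is a recursively axiomatized model complete theory $T_0$, all of whose models are o-minimal, such that $\MR^\sM_r\model T_0$ for all $\sM\model\vtc$ and $r\in\ML_{>0}$.
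\item\label{m:ind} For each formula $\fii(\vec x)$ of this language, there is a formula $\fii^*(\vec x,r)$ of $\vtc$ that defines in every $\sM$ the set of rational tuples satisfying $\fii$ in~$\MR^\sM_r$. $\vtc$ proves induction and minimization over binary numbers for~$\fii^*$.
\item\label{m:loc} Let $\fii(\rho)$ be a formula over the ordered field with $\exp,\cos,\sin$ restricted to $[-\rho,\rho]$. If it holds in~$\RR$ for all sufficiently small $\rho>0$, there is $k\in\N$ such that it holds in every $\MR^\sM$ for all $0<\rho<1/k$.
\item\label{m:glob} Assume that Schanuel's conjecture holds, or that $\sM$ satisfies all true $\Pi_1$ sentences. Then every sentence true in all $\RR_n$, $n\in\N_{>0}$, holds in all $\MR^\sM_r$. Also, $\MR^\sM_1\equiv\RR_1$.
\item\label{m:dec} If $\MR^\sM_1\equiv\RR_1$ for all $\sM\model\vtc$, then $\Th(\RR,\exp)$ is decidable.
\end{enumerate}
\end{Thm}

\subsection{Solving exponential equations}

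We need to solve nonsingular systems near an approximate solution. Newton iteration is too sequential for~$\vtc$, so we use an explicit form of Weierstrass division.

Let $W_k$ be the completion under $\nm\cdot$ of the ring of coded polynomials in $V_1,\dots,V_k,V_k^{-1}$. Let $A_k\sset W_k$ be the closure of the polynomials in $V_1,\dots,V_k$, with $A_0=\MC$. The ring operations and the norm extend to~$W_k$ by continuity. So do the coefficient $[g]_j\in A_{k-1}$ of~$V_k^j$, and the splitting $g=g_++g_-$ into nonnegative and negative powers of~$V_k$; these maps do not increase the norm. Evaluation at $y\in\MC^k$ with all $\nm{y_j}\le1$ extends to a homomorphism $A_k\to\MC$ with $\nm{g(y)}\le\nm g$.

If $\nm h<\frac12$, then $1-h$ is invertible, and $\nm{(1-h)^{-1}-1}\le\nm h/(1-\nm h)$. For coded~$h$, the inverse is the limit of $\sum_{j<n}h^j$ over $n\in\ML$; the general case follows since inversion is uniformly continuous on these elements.

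\begin{Lem}\label{lem:fix}
Let $k\in\N$. If $h_1,\dots,h_k\in A_k$ have norm at most $2^{-k-2}$, there is $y\in\MC^k$ such that $\nm{y_j}\le1$ and $y_j=h_j(y)$ for all~$j$.
\end{Lem}
\begin{Pf}
We use external induction on~$k$, the case $k=0$ being trivial. Put $V=V_k$, $F=V-h_k$, and $U=(1-h_k/V)^{-1}$, so that $FU=V$ and $\nm{U-1}\le\frac17$. For $g\in A_k$, define
\[\tilde g=[gU]_0/[U]_0\in A_{k-1},\qquad q=(g-\tilde g)U/V.\]
Then $g=qF+\tilde g$, $\nm{\tilde g}\le\frac43\nm g$, $\nm q\le\frac83\nm g$, and $[q]_{-1}=0$. The last equation means that $Vq_-$ contains only negative powers. As $Fq_-=g-\tilde g-Fq_+\in A_k$, we get $Vq_-=(h_kq_-)_-$. Thus $\nm{q_-}\le\frac18\nm{q_-}$, i.e., $q\in A_k$.

Write $h_j=q_jF+\tilde h_j$ in this way. The induction hypothesis gives $y'=(y_1,\dots,y_{k-1})$ with $y_j=\tilde h_j(y')$ for $j<k$. Put $y_k=\tilde h_k(y')$. Since $V-\tilde h_k=(1+q_k)F$ and $\nm{q_k}\le\frac13$, we have $F(y)=0$. Hence $h_j(y)=\tilde h_j(y')=y_j$ for all $j\le k$.
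\end{Pf}

An \emph{exponential system} is $G(Y)=P(Y_1,\dots,Y_k,\exp Y_1,\dots,\exp Y_k)$, where $P$ is a $k$-tuple of polynomials of standard degree. We write $G'$ for its formal Jacobian matrix, and use the maximum norm on tuples.

\begin{Lem}\label{lem:newton}
From $k,d\in\N$, one can compute $N\in\N$ with the following property. Let $G$ be an exponential system over~$\MC$ in $k$ variables, of degree at most~$d$, with coefficients of absolute value at most~$1$. If $J=\det G'(0)\ne0$ and $\abs{G(0)}\le\abs J^2/N$, then $G$ has a zero $y$ with $\abs y\le\min\{1,N\abs{G(0)}/\abs J\}$.
\end{Lem}
\begin{Pf}
We may assume $\gamma=\abs{G(0)}>0$. For rational $0<\rho\le1$, the polynomials $e(\rho V_j,n)$ converge to an element of $A_k$ that is within $\rho^2$ of $1+\rho V_j$, and whose value at $y$ is $\exp\rho y_j$. Hence $G(\rho V)\in A_k^k$, and $G(\rho V)=G(0)+\rho G'(0)V+O(\rho^2)$ in norm. By Cramer's rule,
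\[\rho^{-1}G'(0)^{-1}G(\rho V)=V-h,\qquad\nm{h_j}\le C\Bigl(\frac\gamma{\rho\abs J}+\frac\rho{\abs J}\Bigr),\]
where $C\in\N$ is computable from $k,d$. Put $C_1=2^{k+3}C$, and choose $\rho$ between $C_1\gamma/\abs J$ and $2C_1\gamma/\abs J$. As $J=O(1)$, a large enough $N\ge2C_1^2$ ensures $\rho\le1$ and $\nm{h_j}\le2^{-k-2}$. Multiply the point from Lemma~\ref{lem:fix} by~$\rho$.
\end{Pf}

\begin{Def}
Write $\exp(x+iy)=\exp x\,(\cos y+i\sin y)$ on the box $\abs x\le r$, $\abs y\le1$. The theory $T_0$ says:
\begin{itemize}
\item The field is real closed, $r\ge1$, and the three functions are $0$ outside their intervals.
\item $\exp\ob z=\ob{\exp z}$ and $\exp(z+w)=\exp z\exp w$ whenever $z,w,z+w$ are in the box.
\item $\exp$ is an increasing bijection $[-r,r]\to[\exp(-r),\exp r]$ with $\exp x\ge1+x$.
\item The first inequality of~\eqref{eq:taylor} holds for $\abs z\le1$ and each standard $n\ge2$.
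\item Each instance of Lemma~\ref{lem:newton} holds.
\end{itemize}
\end{Def}
We have shown that $\MR^\sM_r\model T_0$. The next two subsections make no reference to arithmetic.

\subsection{Henselian exponential fields}

\begin{Def}
Let $K\supseteq\RR$ be a real closed field, and let $O$ and $\mm$ be the sets of finite and infinitesimal elements of~$K[i]$. We call $K$ a \emph{henselian exponential field} if it is equipped with a homomorphism $\exp\colon\mm\to1+\mm$ that commutes with conjugation and satisfies:
\begin{itemize}
\item[(T)] $\exp\ep-e(\ep,n)\in\ep^nO$ for all $\ep\in\mm$ and $n\in\N$.
\item[(N)] If $G$ is an exponential system over~$O$, $J=\det G'(0)\ne0$, and $G(0)\in J^2\mm^k$, then $G$ has a zero in $(\abs{G(0)}/J)\,O^k$.
\end{itemize}
We put $\exp^\circ(c+\ep)=e^c\exp\ep$ for $c\in\CC$ and $\ep\in\mm$, where $e^c$ is the standard value. Let $K^\circ$ be the structure for the language of~$T$ determined by $\exp^\circ$.
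\end{Def}
An $\aleph_1$-saturated model of~$T_0$ contains a copy of~$\RR$ (any maximal subfield of finite elements), and so becomes a henselian exponential field. Its own value $\exp c$ may differ from $e^c$ by an infinitesimal. Our aim is to show that $K^\circ$, where this discrepancy is removed, is a model of~$T$.

For a convex valuation~$w$, we write $\mm_w$ for its maximal ideal; from now on, bars denote residues. Both (T) and (N) pass to the residue field, the latter by lifting the coefficients of~$G$. If $w$ has rank one, the series $\Exp$ and $\Log$ converge on $\mm_w$ and $1+\mm_w$ in the completion, and (T) gives $\exp=\Exp$ on~$\mm_w$. We say that a derivation $\delta$ \emph{respects} $\exp$ at~$\xi$ if $\delta\exp\xi=\exp\xi\cdot\delta\xi$.

\begin{Lem}\label{lem:ax}
Let $F\preceq H\model T$, and let $\xi_1,\dots,\xi_s\in H[i]$, $s\ge1$, be finite and $\Q$-linearly independent modulo $F[i]$. Put $z_j=\exp\xi_j$ and $E=F[i](\vec\xi,\vec z)$. Then $\td_{F[i]}E\ge s+1$, and the forms $dz_j/z_j-d\xi_j$ are linearly independent in $\Omega_{E/F[i]}$.
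\end{Lem}
\begin{Pf}
Let $\Delta$ be the space of $F[i]$-derivations of $E$ that respect $\exp$ at all~$\xi_j$. Differentiating $F$-definable functions with respect to the members of a definable-closure basis of $H$ over~$F$, we obtain derivations of $H[i]$ that respect $\exp$ and have common kernel $F[i]$. Their restrictions to $E$ are $H[i]$-linear combinations of elements of~$\Delta$. Thus $\Delta$ has common kernel $F[i]$, and $\Delta\ne0$. Fact~\ref{fact}\,\ref{f:ax} gives $\td_{F[i]}E\ge s+\dim\Delta$. Since the rank of the forms is $\td_{F[i]}E-\dim\Delta$, both claims follow.
\end{Pf}

\begin{Lem}\label{lem:embed}
If $K$ is a henselian exponential field, then $K^\circ$ embeds in a model of~$T$.
\end{Lem}
\begin{Pf}
By compactness and Fact~\ref{fact}\,\ref{f:hahn}, it suffices to prove the following. Let $E$ be a real closed field of finite transcendence degree over~$\RR$, and $D$ a finite-dimensional $\Q$-space of infinitesimals of~$E$. Let $\exp\colon D+iD\to E[i]^\times$ be a homomorphism that commutes with conjugation and satisfies~(T). Then $E$ has an $\RR$-embedding in a Hahn field over~$\RR$ that commutes with $\exp$.

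We use induction on $\td_\RR E$. If $E\ne\RR$, let $w$ be its coarsest nontrivial convex valuation, which has rank one, and let $\hat E$ be the completion. The data descend to~$\ob E$, so we may assume $\ob E\sset\RR((t^\Gamma))$ with the same $\exp$. Choose $y_1,y_2,\ldots\in D$ whose residues form a basis of~$\ob D$. Let $\xi_1,\dots,\xi_s$ list $y_1,iy_1,y_2,iy_2,\dots$, and put $z_j=\exp\xi_j$. We look for a lifting $\sigma\colon\ob E\to\hat E$ of the residue field, fixing~$\RR$, such that
\begin{equation}\label{eq:lift}
z_j=\sigma(\ob z_j)\Exp\bigl(\xi_j-\sigma(\ob\xi_j)\bigr),\qquad j=1,\dots,s.
\end{equation}

Take any lifting $\sigma_0$ over~$\RR$, and let $\partial_1,\dots,\partial_n$ be the partial derivatives with respect to a transcendence basis of $\ob E$ over~$\RR$. For each $n$-tuple $\ep$ from the maximal ideal of~$\hat E$, the map $\sigma_\ep(a)=\sum_\alpha\sigma_0(\partial^\alpha a)\ep^\alpha/\alpha!$ is another lifting. For $\sigma=\sigma_\ep$, condition \eqref{eq:lift} reads
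\[\Log\frac{\sigma_\ep\ob z_j}{\sigma_0\ob z_j}-(\sigma_\ep\ob\xi_j-\sigma_0\ob\xi_j)
=\Log\frac{z_j}{\sigma_0\ob z_j}-(\xi_j-\sigma_0\ob\xi_j).\]
The right-hand sides are in~$\mm_w$. The left-hand sides are formal power series in~$\ep$ over $\sigma_0(\ob E)[i]$ without constant term. Their linear part is given by the matrix $(\partial_l\ob z_j/\ob z_j-\partial_l\ob\xi_j)$, which has rank~$s$ by Lemma~\ref{lem:ax} with $F=\RR$. Both sides are real when $\xi_j$ is real, and purely imaginary when $\xi_j$ is imaginary, as then $\abs{z_j}=1$. After dividing the latter equations by~$i$, the formal implicit function theorem gives a real solution~$\ep$.

The real closed valued field $\hat E$ embeds in a Hahn field $\ob E((t^{\Gamma'}))$ with archimedean $\Gamma'$, in such a way that $\sigma(a)\mapsto a$ \cite{kap}. This field lies in $\RR((t^{\Gamma'\times\Gamma}))$, where $\exp(a+\ep)=\exp a\Exp\ep$ for infinitesimal $a\in\ob E[i]$ and $\ep\in\mm_w$. The embedding commutes with $\exp$ on $(D+iD)\cap\mm_w$ by continuity, and at each $\xi_j$ by~\eqref{eq:lift}. These elements span $D+iD$ over~$\Q$, and $1+\mm$ is torsion-free, so it commutes with $\exp$ everywhere.
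\end{Pf}

We also need a Hahn--Banach property of derivations.
\begin{Lem}\label{lem:der}
Let $\Omega$ be algebraically closed and spherically complete under a nonarchimedean real absolute value $\wabs\cdot$ of residue characteristic~$0$. Let $F\sset\Omega$ be a subfield. A derivation $\delta\colon F\to\Omega$ satisfying $\wabs{\delta a}\le C\wabs a$ extends to $\Omega$ with the same bound.
\end{Lem}
\begin{Pf}
By Zorn's lemma, assume that $\delta$ has no proper extension of this kind. Then $F$ is complete. Note that the nonzero elements satisfying the bound form a multiplicative group.

If the residue field of $F$ is not algebraically closed, adjoin a root $x$ of a monic lift $P$ of an irreducible polynomial of degree $d>1$. Then $\wabs x=\wabs{P'(x)}=1$, so the unique extension of $\delta$ has $\wabs{\delta x}\le C$. If the value group is not divisible, adjoin $x=a^{1/d}$ with $d$ prime and $\wabs x\notin\wabs F$; then $\delta x/x=\delta a/(da)$. In both cases $\wabs{\sum_{j<d}a_jx^j}=\max_j\wabs{a_jx^j}$, so the bound holds on $F(x)$, a contradiction. As the residue characteristic is~$0$, it follows that $F$ is algebraically closed.

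If $x\in\Omega\smallsetminus F$, the closed balls with centres $\delta a$ and radii $C\wabs{x-a}$, $a\in F$, intersect pairwise. Let $\delta x$ be a common point. The bound then holds for all $x-a$, hence on $F(x)$. Thus $F=\Omega$.
\end{Pf}

\begin{Prop}\label{prop:hens}
If $K$ is a henselian exponential field, then $K^\circ\model T$.
\end{Prop}
\begin{Pf}
By Lemma~\ref{lem:embed}, we may assume $K^\circ\sset H\model T$. We show $K^\circ\preceq H$.

For a finite tuple $\vec a$ from~$K$, the value group of $H_0=\RR\p{\vec a}$ is finite-dimensional by Fact~\ref{fact}\,\ref{f:val}. The field $K\cap H_0$ is again henselian exponential: the zero in~(N) is nonsingular, and by o-minimality, it is definable over the coefficients. As $K$ is the directed union of these fields, we may assume that $v(H)$ is finite-dimensional. We use induction on its dimension. In dimension~$0$, $K=H=\RR$. Otherwise let $w$ be the coarsest nontrivial convex valuation of~$H$. Fact~\ref{fact}\,\ref{f:res} and the induction hypothesis give $\ob K^\circ\preceq\ob H$.

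Since $T$ is model complete, it suffices to show that $K^\circ$ is existentially closed in~$H$. By Fact~\ref{fact}\,\ref{f:des}, this amounts to showing that certain nonsingular zeros lie in~$K$. Subtract standard parts from the arguments of the functions, and add variables for their multiples by $\pm i$. We are left with the following claim: \emph{if $\eta\in H[i]^n$ is a nonsingular zero of an exponential system $G$ over $K[i]$, in which only $Y_1,\dots,Y_k$ are exponentiated, and $\eta_1,\dots,\eta_k$ are infinitesimal, then $\eta\in K[i]^n$.}

Extend $(H[i],w)$ to a field $\Omega$ as in Lemma~\ref{lem:der}. We consider bounded $K[i]$-derivations $\delta$ of~$\Omega$. They are continuous, so they respect $\exp$ on~$\mm_w$. Let $\xi_1,\dots,\xi_s$ be a maximal subset of $\eta_1,\dots,\eta_k$ whose residues are $\Q$-linearly independent modulo $\ob K[i]$. Each $\eta_j$, $j\le k$, has a nonzero integer multiple that is a sum of an integer combination of the $\xi_l$, an infinitesimal of $K[i]$, and an element of~$\mm_w$. Thus if $\delta$ respects $\exp$ at all $\xi_l$, it does so at $\eta_1,\dots,\eta_k$. In that case $G'(\eta)\,\delta\eta=0$, so $\delta$ vanishes on all $\eta_j$ and all $\exp\xi_l$.

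Suppose $s>0$. By Lemma~\ref{lem:ax}, some $x_0,\dots,x_s$ among the $\xi_l$ and $\exp\xi_l$ have residues algebraically independent over $\ob K[i]$. Then $w$ is the Gauss valuation on $K[i](\vec x)$, so the derivations $\partial/\partial x_l$ are bounded, and they extend to~$\Omega$ by Lemma~\ref{lem:der}. Some nontrivial $\Omega$-linear combination of these $s+1$ derivations satisfies the $s$ linear conditions of respecting $\exp$ at the~$\xi_l$. It does not vanish on all of $x_0,\dots,x_s$, a contradiction.

Hence $s=0$, and all bounded $K[i]$-derivations vanish on~$\eta$. Suppose that some $\eta_j$ has $w$-distance $\rho>0$ from the algebraically closed field $K[i]$. Then $d/d\eta_j$ is bounded by $1/\rho$ on $K[i](\eta_j)$, as one checks on linear factors, and Lemma~\ref{lem:der} gives a contradiction. So $\eta$ is in the $w$-closure of $K[i]^n$.

If $w$ is trivial on~$K$, we are done. Otherwise $K$ is cofinal in~$H$. Let $a\in K[i]^n$ tend to~$\eta$. After multiplication by a fixed nonzero element of~$K$, the systems $G(a+Y)$ have finite coefficients. Their values at~$0$ tend to~$0$, and their Jacobian determinants at~$0$ tend to a nonzero limit. By~(N), $G$ has zeros in $K[i]^n$ arbitrarily close to~$\eta$. Since $\eta$ is an isolated zero, $\eta\in K[i]^n$.
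\end{Pf}

\subsection{Extending partial isomorphisms}

We now recover the original $\exp$, on the whole interval $[-r,r]$. Fix a regular $\kappa>2^{\aleph_0}$ and $\kappa$-saturated models $K,K'\model T_0$, each with a chosen copy of~$\RR$. \emph{Small} means of size less than~$\kappa$. By Proposition~\ref{prop:hens}, $K^\circ$ and $K'^\circ$ are models of~$T$, and $E\p x$ refers to these structures.

Let $I$ be the convex additive subgroup of $K$ generated by~$r$, and $U$ the convex multiplicative subgroup generated by $\exp r$. The functional equation extends $\exp$ to an ordered group isomorphism $I\to U$, with inverse $\log$. It maps the finite elements onto the units. The inequality $\exp x\ge1+x$ shows that the positive infinite elements of $I$ belong to~$U$, and that $v(\log u)>v(u)$ for infinite $u\in U$.

\begin{Def}
A \emph{partial isomorphism} is an isomorphism $f\colon E\to E'$ between small elementary substructures of $K^\circ$ and $K'^\circ$ that contain~$\RR$, such that:
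\begin{itemize}
\item $f$ fixes $\RR$ pointwise.
\item $E$ contains $r$, $\exp r$, and $\exp c,\cos c,\sin c$ for all $c\in[-1,1]\cap\RR$, and $f$ maps them to their counterparts in~$K'$.
\item $\log(E\cap U)\sset E$, and $f$ commutes with $\log$ on $E\cap U$.
\end{itemize}
\end{Def}
Let $f_1\colon E_1\to E_1'$ be any extension of $f$ to an isomorphism of small elementary substructures of $K^\circ$ and~$K'^\circ$. The identity $\exp(c+\ep)=\exp c\cdot\exp^\circ\ep$ shows that $E_1$ is closed under $\exp,\cos,\sin$ of finite elements and under $\log$ of units, and that $f_1$ commutes with these operations. This gives a criterion:
\begin{itemize}
\item[$(*)$] $f_1$ is a partial isomorphism if $v(E_1\cap U)$ is contained in the $\Q$-span of $v(E)$ and the values of some $x_k\in E_1\cap U$ such that $\log x_k\in E_1$ and $f_1(\log x_k)=\log f_1(x_k)$.
\end{itemize}
Indeed, each element of $E_1\cap U$ is then a product of an element of $E\cap U$, rational powers of the $x_k$, and a unit. Recall also that by o-minimality of~$T$, $f$ extends to $E\p x\to E'\p{x'}$ with $x\mapsto x'$ whenever $x$ and $x'$ realize corresponding cuts.

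\begin{Lem}\label{lem:bf}
Let $f\colon E\to E'$ be a partial isomorphism.
\begin{enumerate}
\item\label{b:exp} $f$ extends to a partial isomorphism whose domain is closed under $\exp\colon I\to U$.
\item\label{b:cut} If $E$ is closed under $\exp$, and $x\in K\smallsetminus E$, $x'\in K'\smallsetminus E'$ realize corresponding cuts, then $f$ extends to a partial isomorphism that maps $x$ to~$x'$.
\end{enumerate}
Consequently, partial isomorphisms are elementary maps from $K$ to~$K'$.
\end{Lem}
\begin{Pf}
\ref{b:exp}: Let $y\in E\cap I$ and $x=\exp y\notin E$. If $x=au$ with $a\in E$ and $u$ a unit, then $\log u=y-\log a$ is a finite element of~$E$, whence $u,x\in E$. Thus $v(x)\notin v(E)$. For $a\in E\cap U$, we have $a<x$ iff $\log a<y$, so $x$ and $\exp f(y)$ realize corresponding cuts. The resulting extension to $E\p x$ is a partial isomorphism by Fact~\ref{fact}\,\ref{f:val} and~$(*)$. Iterate, taking unions at limit stages.

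\ref{b:cut}: If $v(E\p x\cap U)\sset v(E)$, apply~$(*)$. Otherwise, Fact~\ref{fact}\,\ref{f:val} gives $a,b\in E$ such that $x_0=\abs{b(x-a)}^{\pm1}$ is an infinite element of $U$ with $v(x_0)\notin v(E)$. Define $x_0'$ from $x'$ in the same way. It suffices to extend $f$ by $x_0\mapsto x_0'$.

Suppose that $x_k\in U$ is infinite, $v(x_k)\notin v(E)$, and $x_k'$ realizes the corresponding cut. As $E$ is closed under $\exp$, the elements $y_k=\log x_k$ and $y_k'=\log x_k'$ lie outside $E$ and $E'$, and they realize corresponding cuts. If $v(E\p{y_k})=v(E)$, we stop. Otherwise choose $a_k\in E$ with $v(y_k-a_k)\notin v(E)$, and put
\[x_{k+1}=\abs{y_k-a_k},\qquad x'_{k+1}=\abs{y'_k-f(a_k)}.\]
Since $v(x_{k+1})\ne v(a_k)$, we have $v(x_{k+1})\ge v(y_k)>v(x_k)$. In particular $x_{k+1},a_k\in I$. Also, $x_{k+1}$ is infinite, as otherwise $v(x_k)=v(\exp a_k)\in v(E)$. So $x_{k+1}\in U$, and we continue. The primed elements have the same properties.

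If the process stops at~$k$, extend $f$ by $y_k\mapsto y_k'$ using~$(*)$, and then apply~\ref{b:exp}. The result maps $x_k\mapsto x_k'$, hence $y_{k-1}\mapsto y'_{k-1}$, and so on down to $x_0\mapsto x_0'$.

Suppose that it never stops. Consider a monomial $M=a\prod_{k\ge j}x_k^{q_k}$ with $a\in E_{>0}$ and finitely many nonzero $q_k\in\Q$, where $q_j\ne0$. If $a\notin U$, then $M$ is infinite or infinitesimal according as $a$ is. If $a\in U$, then
\[\log M=b+\sum_{k\ge j}\pm q_kx_{k+1},\qquad b=\log a+\sum_kq_ka_k\in E.\]
The term $k=j$ dominates the sum over~$k$, and $v(b)\ne v(x_{j+1})<0$. So $\log M$ is infinite, and its sign is determined by the cut of $x_{j+1}$ over~$E$. In all cases, $M$ and its primed counterpart are both infinite or both infinitesimal.

Thus the $v(x_k)$ are linearly independent over $v(E)$. By Fact~\ref{fact}\,\ref{f:val}, every positive element of $E\p{x_0,\dots,x_{k-1}}$ is a monomial in $x_0,\dots,x_{k-1}$ times a unit. By induction on~$k$, the elements $x_k$ and $x_k'$ therefore realize corresponding cuts over this field and its image. We obtain an extension of $f$ with $x_k\mapsto x_k'$ for all~$k$. Since $\log x_k=a_k\pm x_{k+1}$, it is a partial isomorphism by~$(*)$.

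By \ref{b:exp}, \ref{b:cut}, saturation, and symmetry, partial isomorphisms have the back-and-forth property. They preserve the ordered field structure and the graphs of the three functions, so they are elementary.
\end{Pf}

\subsection{Transfer}

We need one more lemma, for the conditional part of the theorem.

\begin{Lem}\label{lem:sc}
Schanuel's conjecture implies that each existential sentence true in $\RR_1$ holds in every model of $T_0+(r=1)$.
\end{Lem}
\begin{Pf}
We may take the model $K$ to be $\aleph_1$-saturated, with $\RR\sset K$. By the Taylor axioms, $\exp c$ is infinitely close to $e^c$ for $c\in\CC$. Write the sentence as $\exists\vec x\,f(\vec x)=0$. By Fact~\ref{fact}\,\ref{f:des}, $f$ has a real zero $\eta$ that is a nonsingular zero of a square system $G$ over~$\Q$. Let $\xi_1,\dots,\xi_s$ be a basis of the abelian group generated by $\eta_j,i\eta_j$ for $j\le k$. Let $X\sset\CC^N$ be the algebraic locus over $\Q(i)$ of the point $p=(\eta,\vec\xi,\vec z)$, where $z_l=e^{\xi_l}$.

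As $\eta$ is nonsingular, no nonzero derivation $\Q(i)(p)\to\CC$ respects $\exp$ at all~$\xi_l$. Thus the $s$ forms $dz_l-z_l\,d\xi_l$ span the cotangent space of $X$ at~$p$. Schanuel's conjecture gives $\dim X\ge s$, so they form a basis. Hence $N-s$ local equations of $X$ at~$p$, together with the equations $z_l=\exp\xi_l$, form a system that is nonsingular at~$p$.

By~(N), this system has a zero $p^*$ over $K[i]$ infinitely close to~$p$. It lies on~$X$, since the local equations generate the ideal of $X$ after inverting a polynomial that is nonzero at~$p$. So its first part $\eta^*$ satisfies $f(\eta^*)=0$ and $G(\eta^*)=0$. Taylor expansion shows that $G$ has at most one zero infinitely close to~$\eta$. The complex conjugate of $\eta^*$ is such a zero, so $\eta^*$ is real.
\end{Pf}

\begin{Pf}[ of Theorem~\ref{thm:main}]
\ref{m:omin}: Let $K_1\sset K_2$ be models of~$T_0$. To show $K_1\preceq K_2$, we may assume that the pair is $\aleph_1$-saturated. Choose $\RR\sset K_1$, and take $\kappa$-saturated $K\succeq K_1$ and $K'\succeq K_2$ with $\kappa>\abs{K_1}$. By Proposition~\ref{prop:hens} and the model completeness of~$T$, the identity on $K_1$ is a partial isomorphism. It is elementary by Lemma~\ref{lem:bf}, so $T_0$ is model complete. Taking $K'=K$, Lemma~\ref{lem:bf}\,\ref{b:cut} shows that the type of an element over~$K_1$ is determined by its cut. By compactness, $K_1$ is o-minimal, hence so are its elementary substructures.

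\ref{m:ind}: By~\ref{m:omin}, $\fii$ is equivalent to $\exists\vec y\,f(\vec x,r,\vec y)=0$, where $f$ is continuous and the arguments of $\exp,\cos,\sin$ are confined to their closed intervals. In an o-minimal field, $\abs f$ attains its minimum on any closed bounded box. Thus $\fii(\vec x)$ holds iff there is $B\in\MZ$ such that for every $n\in\ML$, some rational tuple $\vec y$ in the required intervals has $\abs{\vec y}\le B$ and $\abs{f(\vec x,r,\vec y)}\le2^{-n}$. Replacing $f$ with its $\tc$ approximation, we obtain $\fii^*$. Fix all variables but one. Then $\fii$ defines a finite union of points and intervals in~$\MR$. Since $\MZ$ is an integer part of~$\MR$, such a set has a least nonnegative integer if it has any. This gives minimization and, applied to $\neg\fii$, induction.

\ref{m:loc}: Let $K\model T_0$ be $\aleph_1$-saturated, and $\rho>0$ infinitesimal. Then $K^\circ\model\fii(\rho)$ by Proposition~\ref{prop:hens}. The functions of $K$ and $K^\circ$ agree on $[-\rho,\rho]$, so $K\model\fii(\rho)$. Compactness gives~$k$.

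\ref{m:glob}: Every existential sentence true in $\RR_1$ holds in $\MR^\sM_1$. Under Schanuel's conjecture, this is Lemma~\ref{lem:sc}. Under the other hypothesis, fix a standard $B$ in the formula from~\ref{m:ind}, and restrict $\vec y$ to dyadic numbers with $n+O(1)$ bits; this gives a true $\Pi_1$ sentence. Since $\RR_1$ and $\MR^\sM_1$ are models of the model complete theory~$T_0$, we obtain $\MR^\sM_1\equiv\RR_1$. This also settles the case of standard~$r$, as $\exp x=(\exp(x/r))^r$.

Let $r$ be nonstandard. Take $\kappa$-saturated $K\succeq\MR^\sM_r$ and $K'$ elementarily extending a nonprincipal ultraproduct of the $\RR_n$. In both, we may choose $\RR$ to be an elementary substructure in the language of~$T$, so that $\exp=\exp^\circ$ on finite elements. Put $x_0=\exp r$ and $x_{k+1}=\log x_k$, and define $x_k'$ likewise in~$K'$. In both fields, a nontrivial monomial in these elements is infinite if its first nonzero exponent is positive, and infinitesimal otherwise. As in Lemma~\ref{lem:bf}, $x_k\mapsto x_k'$ gives an isomorphism $\RR\p{x_0,x_1,\dots}\to\RR\p{x_0',x_1',\dots}$, which is a partial isomorphism by the argument for~$(*)$. Hence $K\equiv K'$.

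\ref{m:dec}: Under the assumption, an existential sentence $\fii$ holds in $\RR_1$ iff $\vtc\vdash\fii^*(1)$, and $\fii^*$ is computable from~$\fii$. So the true existential sentences are recursively enumerable. By~\ref{m:omin}, they axiomatize $\Th(\RR_1)$ over $T_0+(r=1)$, hence $T$ is decidable. Finally, $\Th(\RR,\exp)$ is recursively axiomatized over the theory of restricted $\exp$ by Ressayre's theorem \cite{ress,dmm}.
\end{Pf}

\section{Transcendence}\label{sec:trans}

We work in $\sM$ again. Say that $\alpha\in\MC$ has \emph{type} $(D,H)$ if it is a root of a nonzero polynomial over~$\MZ$ of degree at most $D\in\N$, with coefficients of absolute value at most $H\in\MZ$. Thus the elements algebraic over~$\MQ$ are those that have a type.

\begin{Thm}\label{thm:hl}
For each $D\in\N$ there is $c\in\N$, independent of~$\sM$, with the following property. Let $m,n\in\ML$ satisfy $c\le n\le2^m$. If $\alpha$ has type $(D,2^n)$, $\beta$ has type $(D,2^m)$, and $0<\abs\beta\le n/c$, then
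\[\abs{\exp\beta-\alpha}\ge2^{-cmn}.\]
In particular, if $\beta\in\MC_\ML\smallsetminus\{0\}$ is algebraic over~$\MQ$, then $\exp\beta$ is transcendental over~$\MQ$.
\end{Thm}

Fix $m,n\in\ML_{>0}$ with $n\le2^m$. Constants in $O(\cdot)$ are standard and depend only on~$D$.

\begin{Lem}\label{lem:lcm}
There is a positive integer $d\le16^m$ divisible by $1,\dots,m$.
\end{Lem}
\begin{Pf}
Let $s$ be least with $2^s\ge m$, and put $d=\prod_{j<s}\binom{2^{j+1}}{2^j}\le4^{2^s}\le16^m$. For a prime $p\le m$, the exponent $\nu_p(x)$ of $p$ in $x\in\MZ_{>0}$ is a $\tc$ function. It is additive, by Euclid's lemma for the unary remainders modulo~$p$. Induction on $k\in\ML$ gives Legendre's formula for $\nu_p(k!)$, so $\nu_p\binom{2k}k$ is at least the number of powers of $p$ in $(k,2k]$. Hence $\nu_p(d)\ge\nu_p(k)$ for $1\le k\le m$. The unary number $k/\gcd(k,d\bmod k)$ therefore has no prime factor, i.e., $k\mid d$.
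\end{Pf}

Put $Q(t)=\prod_{j\le m}(t-j)$. Consider fractions $f=g/Q^{n+1}$, where $g$ is a coded polynomial over~$\MQ$. For $j\le m$ and $a\le n$, let $c_{j,a}(f)$ be the coefficient of $(t-j)^{-a-1}$ in the Laurent expansion of $f$ at~$j$, and let
\[P_f(X,Y)=\sum_{j\le m}\sum_{a\le n}c_{j,a}(f)\,X^j\frac{Y^a}{a!}.\]
These are $\tc$-computable and linear in~$f$. In the standard model, $P_f(e^z,z)$ is the sum of the residues of $e^{zt}f(t)$.

If $\deg g<\deg Q^{n+1}$, we have the partial fraction expansion $f=\sum_{j,a}c_{j,a}(f)(t-j)^{-a-1}$. Indeed, the numerator of the difference is divisible by each $(t-j)^{n+1}$. By induction on~$j$, it is divisible by their product $Q^{n+1}$, so it is~$0$. Comparing leading coefficients, we get
\begin{equation}\label{eq:res}
\deg g\le\deg Q^{n+1}-2\implies\sum_jc_{j,0}(f)=0.
\end{equation}
We will use the fractions $f_l=1/\bigl((t-l)Q^n\bigr)$ for $l\le m$. Put $K=(m+1)n$.

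\begin{Lem}\label{lem:pade}
For $l\le m$, the polynomial $P=n!\,m!^nd^{n+1}P_{f_l}=\sum_{j,a}p_{j,a}X^jY^a$ has integer coefficients, $\nm P\le2^{O(mn)}$, and
\begin{equation}\label{eq:pade}
P=\sum_{j,a}p_{j,a}Y^a\bigl(X^j-e(jY,K-a)\bigr).
\end{equation}
\end{Lem}
\begin{Pf}
Let $n_l=n+1$, and $n_k=n$ for $k\ne l$. Then
\[f_l(j+u)=u^{-n_j}\prod_{k\ne j}(j-k)^{-n_k}\prod_{k\ne j}\Bigl(1+\frac u{j-k}\Bigr)^{-n_k}.\]
As $\prod_{k\ne j}\abs{j-k}=j!\,(m-j)!$, the first product multiplied by $m!^nd$ is an integer of absolute value at most $2^{mn}d$. The second product has integer coefficients as a series in $u/d$. It is majorized by $(1-u)^{-mn-1}$, so its coefficient of $u^b$ is at most $2^{mn+1+b}$ in absolute value. Only $b\le n$ is needed. Since $n!\le n^n\le2^{mn}$, the first two claims follow.

For $k<K$, the coefficient of $Y^k$ in $\sum_{j,a}c_{j,a}(f_l)\,Y^ae(jY,K-a)/a!$ is
\[\frac1{k!}\sum_{j\le m}\ \sum_{a\le\min\{k,n\}}c_{j,a}(f_l)\binom kaj^{k-a}=\frac1{k!}\sum_{j\le m}c_{j,0}(t^kf_l).\]
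This vanishes by~\eqref{eq:res}, because the denominator of $f_l$ has degree $K+1$. There are no higher powers of~$Y$, which proves~\eqref{eq:pade}.
\end{Pf}

The classical proof shows that these polynomials have no common zero with $Y\ne0$ by evaluating a determinant of size $m+1$. We use integration by parts instead.

\begin{Lem}\label{lem:nonzero}
If $\alpha,\beta\in\MC$ are algebraic over~$\MQ$ and $\beta\ne0$, then $P_{f_l}(\alpha,\beta)\ne0$ for some $l\le m$.
\end{Lem}
\begin{Pf}
Write $\Lambda(f)=P_f(\alpha,\beta)$. Reducing $P_f$ modulo polynomials of standard degree that vanish at $\alpha$ and~$\beta$, we see that $\Lambda(f)=0$ is equivalent to a standard finite set of linear equations over~$\MQ$ in the coefficients of the remainder. So it is a $\tc$ condition on~$f$, with parameters, and it is preserved by coded linear combinations.

Assume $\Lambda(f_l)=0$ for all $l\le m$. The polynomials $Q/(t-l)$ span all polynomials of degree at most~$m$ by Lagrange interpolation. Hence
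\begin{equation}\label{eq:van}
\Lambda(t^k/Q^{n+1})=0
\end{equation}
for $k\le m$. We prove \eqref{eq:van} for all $k\in\ML$ by induction. Given $k>m$, put $f=t^{k-m-1}/Q^n$. Its derivative is $f'=g/Q^{n+1}$ with $\deg g<k$, so $\Lambda(f')=0$ by the induction hypothesis. Differentiating the Laurent expansions gives $P_{f'}=-YP_f$, so $\Lambda(f)=0$ as $\beta\ne0$. Since $fQ^{n+1}$ is monic of degree~$k$, \eqref{eq:van} follows.

Thus $\Lambda$ vanishes on all fractions $g/Q^{n+1}$. But $1/t$ is one of them, and $P_{1/t}=1$.
\end{Pf}

\begin{Pf}[ of Theorem~\ref{thm:hl}]
Take $P$ as in Lemma~\ref{lem:pade} with $P(\alpha,\beta)\ne0$. Let $A,B$ be polynomials witnessing the types of $\alpha,\beta$, with leading coefficients $a_0,b_0$. All their roots $\alpha',\beta'\in\MC$ satisfy $\abs{a_0\alpha'}\le2^{n+1}$ and $\abs{b_0\beta'}\le2^{m+1}$. Hence the numbers
\[\gamma_{\alpha',\beta'}=a_0^mb_0^nP(\alpha',\beta'),\]
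of which there are at most $D^2$ counting multiplicity, are bounded by $2^{O(mn)}$. They are the values of one coded integer polynomial at the pairs $(a_0\alpha',b_0\beta')$, whose coordinates are the roots of two monic integer polynomials. Dividing by the latter, we may take the former to have standard degree. By the theorem on symmetric polynomials, $\prod(Z-\gamma_{\alpha',\beta'})\in\MZ[Z]$. Its lowest nonzero coefficient is, up to sign, the product of the nonzero $\gamma_{\alpha',\beta'}$. It follows that $\abs{P(\alpha,\beta)}\ge2^{-O(mn)}$.

For an upper bound, let $c\ge4$, and assume $\ep=\abs{\exp\beta-\alpha}\le1$. For $j\le m$ and $a\le n$, we have $\abs\beta^a\le n^n\le2^{mn}$ and $\abs{\alpha^j-\exp j\beta}\le2^{O(mn)}\ep$. Since $K-a\ge mn$ and $\abs{j\beta}\le mn/c$, inequality \eqref{eq:taylor} gives $\abs{\exp j\beta-e(j\beta,K-a)}\le(4/c)^{mn}$. Estimating \eqref{eq:pade} termwise, we obtain
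\[2^{-c_1mn}\le\abs{P(\alpha,\beta)}\le2^{c_1mn}\bigl((4/c)^{mn}+\ep\bigr)\]
for some $c_1\in\N$ that depends only on~$D$. With $c=2^{2c_1+3}$, this yields $\ep\ge2^{-2c_1mn-1}\ge2^{-cmn}$.

For the last assertion, any algebraic $\alpha$ and $\beta\in\MC_\ML\smallsetminus\{0\}$ meet the hypotheses with $m=n$ large enough.
\end{Pf}

\begin{Cor}\label{cor:pi}
For each $D\in\N$ there is $\mu\in\N$ such that $\abs{\pi-\xi}\ge H^{-\mu}$ for all $\xi\in\MC$ of type $(D,H)$, $H\ge2$, in every $\sM\model\vtc$. In particular, $\vtc$ proves that $\pi$ is irrational, with a finite irrationality measure.
\end{Cor}
\begin{Pf}
We may assume $\abs{\pi-\xi}\le1$. If $A(\xi)=0$, then $\beta=i\xi$ is a root of the integer polynomial $A(iY)A(-iY)$, so it has type $(2D,(D+1)H^2)$. Also $0<\abs\beta\le5$. Apply Theorem~\ref{thm:hl} for degree $2D$ with $\alpha=-1$, $n=5c$, and $m=O(\log H)$. We get
\[H^{-O(1)}\le\abs{\exp i\xi+1}=\abs{\exp i(\xi-\pi)-1}\le2\abs{\xi-\pi}.\]
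Provability follows by the completeness theorem.
\end{Pf}

By \cite[Prop.~5.12]{anal}, it follows that the approximations of trigonometric and hyperbolic functions in \cite[Prop.~5.11]{anal} need no parameters bounding the distance to zeros and poles. Approximation of the real exponential can also be sharpened to exact rounding.

\begin{Cor}
There is a $\tc$ function that computes $\lfloor2^k\exp x\rfloor$ from $x\in\MQ$ and $k,r\in\ML$ with $\abs x\le r$, in every model of~$\vtc$.
\end{Cor}
\begin{Pf}
The case $x=0$ is trivial. Otherwise, an approximation within $2^{-k-2}$ leaves at most two candidates, so we only need to compare $\exp x$ with one rational~$y$. Theorem~\ref{thm:hl} with $D=1$ gives a $\tc$-computable $s\in\ML$ such that $\abs{\exp x-y}\ge2^{-s}$. An approximation within $2^{-s-1}$ decides the comparison.
\end{Pf}

\section{Conclusion}\label{sec:concl}

The exponential of a model of $\vtc$ is o-minimal on every logarithmically bounded interval, and it obeys the Hermite--Lindemann theorem. Full first-order transfer for all models remains conditional. By Theorem~\ref{thm:main}, a proof would settle Tarski's problem, and a counterexample would refute Schanuel's conjecture.

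Other problems may be more accessible. Our constant $c$ grows at least exponentially with~$D$, so the method does not reach coded polynomials of arbitrary degree in~$\ML$. We have also made no attempt to optimize~$\mu$; in the standard model, the optimal irrationality exponent~$2$ has recently been announced~\cite{openai}.

\begin{Que}
Does $\vtc$ prove that $\pi$ is not a root of any nonzero coded polynomial? Does it prove the Gelfond--Schneider theorem?
\end{Que}

\begin{Que}
Is $\MR^\sM$ with the unrestricted logarithm and restricted sine always weakly o-minimal?
\end{Que}

\end{document}
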